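# A short proof that fold product ideals have complete intersection quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Shen proved that the ideal generated by the $a$-fold products of sufficiently generic forms has complete intersection quotients. We deduce both parts of their theorem from one short lemma, which computes each colon ideal by means of a linear functional. The proof also removes the general position hypothesis from the first part. In particular, the $a$-fold products of an arbitrary list of linear forms generate an ideal with linear quotients.

## 1. Introduction

Let $K$ be any field and $R=K[x_0,\dots,x_n]$. A *form* is a nonzero homogeneous polynomial of positive degree. Fix forms $f_1,\dots,f_s$ and positive integers $m_1,\dots,m_s$. Put $N=m_1+\dots+m_s$ and fix $1\le a\le N$. The *$a$-fold product ideal* is
$$
I=I_a(f_1^{m_1}\cdots f_s^{m_s})=\Big(f_1^{u_1}\cdots f_s^{u_s}\ :\ 0\le u_i\le m_i,\ \sum u_i=a\Big).
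$$
Write $L=I_a(z_1^{m_1}\cdots z_s^{m_s})$ for the corresponding monomial ideal of $T=K[z_1,\dots,z_s]$.

The $f_i$ are *$c$-generic* if any $c+1$ or fewer of them form a regular sequence. They are *strongly generic* if they have a common degree, are $n$-generic, and span a vector space of dimension $n+1$.

Following Mantero [M], an ideal has *c.i. quotients* if it has generators $h_1,\dots,h_r$ such that each colon ideal $(h_1,\dots,h_{k-1}):h_k$ is generated by a regular sequence of forms. It has *$d$-c.i. quotients* if these regular sequences consist of forms of degree $d$. The case $d=1$ is that of *linear quotients*.

We reprove the following theorem, which Lin and Shen present as the first main contribution of their paper. Their subsequent results on symbolic powers are not treated here.

**Theorem 1** (Lin–Shen [LS, Theorem 3.7]).

* **(a)** If the $f_i$ are strongly generic of degree $d$, then $I$ has $d$-c.i. quotients.
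* **(b)** If $\operatorname{pd}_T L\le c\le n$ and the $f_i$ are $c$-generic, then $I$ has c.i. quotients. If moreover all $f_i$ have degree $d$, then $I$ has $d$-c.i. quotients.

### Previous work

The only earlier proof of Theorem 1 that I know is the original one. It starts from the theorem that polymatroidal ideals, such as $L$, have linear quotients [HH, Theorem 12.6.2]. It then transfers the colon ideals from $T$ to $R$ in two cases. Colon ideals with at most $n$ generators are handled by two results of Mantero on monomials in forms [M, Lemma 6.8 and Proposition 6.11]. Larger ones are handled by an auxiliary configuration of linear forms and a flat base change. Part (b) also uses the formula for the projective dimension of an ideal with linear quotients.

For linear forms, Anzis, Garrousian and Tohăneanu [AGT] conjectured that $I$ always has a linear resolution. This property is weaker than having linear quotients. Tohăneanu and Xie [TX] proved the conjecture for generic linear forms. Burity, Tohăneanu and Xie [BTX] proved it in general, by an induction that establishes a primary decomposition at the same time. The Betti numbers are studied further in [BT].

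### What is new

We compute the colon ideals directly in $R$, by a single argument that covers (a) and (b) and colon ideals of every size. Polymatroids, the transfer lemmas, Mantero's results and the flat base change are not needed. The same argument gives more:

* Every colon ideal is explicit: it is generated by the forms that the product skips.
* Part (a) holds without general position, as follows.

**Theorem 2.** If the $f_i$ lie in the $K$-span of some regular sequence of forms of degree $d$, then $I$ has $d$-c.i. quotients. In particular, if the $f_i$ are arbitrary linear forms, then $I$ has linear quotients.

To my knowledge Theorem 2 is new. It immediately implies the linear resolution theorem of [BTX]; see Section 4.

Two ideas used below have precedents. Sorting products of linear forms by the span of the omitted forms goes back to Orlik and Terao [OT]; see also Berget [B]. Conca and Tsakiris [CT] compute colon ideals for products of ideals of linear forms by pairing an exchange relation with a nonzerodivisor argument.

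### Facts used

The proofs of Theorems 1 and 2 use only the following textbook facts about polynomial rings.

* **(F1)** Forms $y_1,\dots,y_t$ are a regular sequence if and only if they generate an ideal of height $t$ [BH, Theorem 2.1.2]. In particular, their order does not matter.
* **(F2)** If $Q$ is generated by a regular sequence $y_1,\dots,y_t$, then $Q^e/Q^{e+1}$ is a free $R/Q$-module on the monomials of degree $e$ in the $y_i$ (Rees; [BH, Theorem 1.1.8]).
* **(F3)** An associated prime of a finitely generated module $M$ has height at most $\operatorname{pd}M$. This follows from the Auslander–Buchsbaum formula [BH, Theorem 1.3.3] after localizing at that prime.

## 2. The colon ideals

Write the forms in a list $g_1,\dots,g_N$, in any order, with $f_i$ repeated $m_i$ times. Put $[p]=\{1,\dots,p\}$, and for $S\subseteq[N]$ put $g_S=\prod_{i\in S}g_i$. Then $I$ is generated by the $g_S$ with $|S|=a$.

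**Order the $a$-subsets of $[N]$ by increasing largest element, breaking ties arbitrarily.** For an $a$-subset $S$, define
$$
J_S=(g_U: U\text{ is earlier than }S),\qquad
V_S=\operatorname{span}_K\{g_i: i<\max S,\ i\notin S\}.
$$
Thus $V_S$ is spanned by the forms that $S$ skips.

Call $S$ *essential* if $g_S$ is not a $K$-linear combination of the earlier products. Discarding the inessential products changes neither $I$ nor any $J_S$. So it suffices to compute $J_S:g_S$ for essential $S$.

**Lemma.** Let $S$ be essential, and put $V=V_S$ and $Q=VR$. Assume:

> $(*)$ $V$ has a basis that is a regular sequence of forms, and every $g_j\notin V$ is a nonzerodivisor on $R/Q$.

Then $J_S:g_S=Q$.

*Proof.* Let $p=\max S$. If $i<p$ and $i\notin S$, then $S'=(S\setminus\{p\})\cup\{i\}$ is earlier than $S$, and $g_ig_S=g_pg_{S'}$. Hence $Q\subseteq J_S:g_S$.

For the converse, put
$$
H=\{i\le p: g_i\notin V\}\subseteq S,\qquad e=a-|H|.
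$$
Let $V^e$ be the $K$-span of the products of $e$ elements of $V$, with $V^0=K$ and $Q^0=R$. The set $S$ and all earlier sets are $a$-subsets of $[p]$. Every $a$-subset $U$ of $[p]$ is of one of two kinds:

1. $U\not\supseteq H$. Then $|U\setminus H|>e$, so $g_U\in Q^{e+1}$.
2. $U\supseteq H$. Then $g_U=g_H\,g_{U\setminus H}$ with $g_{U\setminus H}\in V^e$.

In particular, $Q^e$ contains $g_S$ and $J_S$.

Since $S$ is essential, $g_{S\setminus H}$ is not in the span of the elements $g_{U\setminus H}$ with $U\supseteq H$ earlier than $S$. Choose a linear functional $\lambda:V^e\to K$ that kills these elements and sends $g_{S\setminus H}$ to $1$.

By (F2), $Q^e/Q^{e+1}\cong(R/Q)\otimes_KV^e$. So $\lambda$ extends to an $R$-linear map $\Lambda:Q^e\to R/Q$ that kills $Q^{e+1}$. It kills the earlier products of both kinds, so
$$
\Lambda(J_S)=0,\qquad \Lambda(g_S)=g_H \bmod Q .
$$
If $rg_S\in J_S$, applying $\Lambda$ gives $rg_H\in Q$. By $(*)$, $g_H$ is a product of nonzerodivisors on $R/Q$. Hence $r\in Q$. $\square$

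## 3. Proofs of the theorems

By the Lemma, $I$ has c.i. quotients as soon as $(*)$ holds for every $S$. If all $f_i$ have degree $d$, then $V_S\subseteq R_d$, so these are $d$-c.i. quotients. It remains to check $(*)$.

**Proof of Theorem 2.** Let $W$ be the span of the given regular sequence. Every basis of $W$ generates the same ideal, of height $\dim W$, and so is a regular sequence by (F1). Every linearly independent sequence in $W$ extends to a basis, and is therefore regular. Apply this to a basis of $V_S$, and to that basis followed by any $g_j\notin V_S$. This gives $(*)$. For linear forms, take the regular sequence $x_0,\dots,x_n$. $\square$

**Proof of Theorem 1(a).** The forms $f_1,\dots,f_{n+1}$ are a regular sequence. They are therefore linearly independent, and hence a basis of the span of all the $f_i$. So Theorem 2 applies. $\square$

**Proof of Theorem 1(b).** We first make the hypothesis explicit, by showing that
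$$
c\ \ge\ t:=\min(s-1,\,N-a).
$$
Write $z^m=z_1^{m_1}\cdots z_s^{m_s}$. A monomial $w$ lies in $L$ exactly when $\deg\gcd(w,z^m)\ge a$.

The monomial $z^m/(z_1\cdots z_{t+1})$ has degree $N-t-1\ge a-1$. Let $u$ be a monomial of degree $a-1$ dividing it. Then $u\notin L$, while $z_iu\in L$ for $i\le t+1$. If $t+1<s$, then $t=N-a$, so $u=z^m/(z_1\cdots z_{t+1})$. In that case, multiplying $u$ by a monomial in $z_{t+2},\dots,z_s$ does not change its gcd with $z^m$.

Thus in all cases $L:u=(z_1,\dots,z_{t+1})$, so this prime is associated to $T/L$. By (F3),
$$
c\ \ge\ \operatorname{pd}_TL\ =\ \operatorname{pd}_T(T/L)-1\ \ge\ t .
$$

Now any $S$ skips at most $N-a$ entries of the list. The distinct $f_i$ that it skips, together with at most one further $f_j$, therefore number at most $\min(s,N-a+1)\le c+1$. By $c$-genericity they form a regular sequence. This gives $(*)$. $\square$

## 4. A consequence and an example

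**Corollary.** Suppose that all $f_i$ have degree $d$ and satisfy the hypothesis of Theorem 2 or of Theorem 1(b). Then the $i$-th term of the minimal graded free resolution of $I$ is $R(-d(a+i))^{\beta_i}$, where
$$
\beta_i=\sum_{S\text{ essential}}\binom{\dim V_S}{i}.
$$
In particular, the $a$-fold products of any list of linear forms generate an ideal with a linear resolution, as first proved in [BTX].

*Proof.* By the Lemma, $I$ has a filtration with one factor $(R/V_SR)(-da)$ for each essential $S$. Each factor is resolved by a Koszul complex on $\dim V_S$ forms of degree $d$. The horseshoe lemma assembles these complexes into a resolution of $I$ with the stated terms. The nonzero entries of its differentials have degree $d>0$, so it is minimal. $\square$

**Example.** Take the list $x,\ y,\ x+y,\ z$ in $K[x,y,z]$, and $a=2$. These forms are not in general position, and Theorem 1 does not apply to them. The Lemma gives the following colon ideals.

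| $S$ | $g_S$ | skipped forms | $J_S:g_S$ |
|---|---|---|---|
| $\{1,2\}$ | $xy$ | none | $0$ |
| $\{1,3\}$ | $x(x+y)$ | $y$ | $(y)$ |
| $\{2,3\}$ | $y(x+y)$ | $x$ | $(x)$ |
| $\{1,4\}$ | $xz$ | $y,\ x+y$ | $(x,y)$ |
| $\{2,4\}$ | $yz$ | $x,\ x+y$ | $(x,y)$ |

The last set, $\{3,4\}$, is inessential because $(x+y)z=xz+yz$. The Betti numbers of $I=(x,y)(x,y,z)$ are therefore $5,6,2$.

## References

[AGT] B. Anzis, M. Garrousian, Ş. O. Tohăneanu, *Generalized star configurations and the Tutte polynomial*, J. Algebraic Combin. 46 (2017), 165–187.

[B] A. Berget, *Products of linear forms and Tutte polynomials*, arXiv:0906.4774.

[BH] W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.

[BT] R. Burity, Ş. O. Tohăneanu, *Betti numbers of fold products of linear forms*, arXiv:2507.07294.

[BTX] R. Burity, Ş. O. Tohăneanu, Y. Xie, *Homological properties of ideals generated by fold products of linear forms*, Michigan Math. J. 74 (2024), 797–824; see also arXiv:2004.07430.

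[CT] A. Conca, M. C. Tsakiris, *Resolution of ideals associated to subspace arrangements*, arXiv:1910.01955.

[HH] J. Herzog, T. Hibi, *Monomial Ideals*, Graduate Texts in Mathematics 260, Springer, 2011.

[LS] K.-N. Lin, Y.-H. Shen, *Symbolic powers and free resolutions of generalized star configurations of hypersurfaces*, arXiv:1912.04448. Numbering follows the version of December 2019.

[M] P. Mantero, *The structure and free resolutions of the symbolic powers of star configurations of hypersurfaces*, Trans. Amer. Math. Soc. 373 (2020), 8785–8835. Numbering is as cited in [LS].

[OT] P. Orlik, H. Terao, *Commutative algebras for arrangements*, Nagoya Math. J. 134 (1994), 65–73.

[TX] Ş. O. Tohăneanu, Y. Xie, *On the Geramita–Harbourne–Migliore conjecture*, arXiv:1906.08346.
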